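\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tg}{\tilde g}

\begin{document}

\title[Heat kernels for arbitrary twisting]{Heat kernels of twisted tubes: two-sided bounds for arbitrary twisting and exact asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
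We prove a two-sided on-diagonal estimate for the Dirichlet heat kernel of a twisted three-dimensional tube, with no decay condition on the twisting. The estimate is expressed through the Green function. It reduces to the $\e^{-E_1t}t^{-3/2}$ bound known for local twisting if and only if a weighted $H^{1/2}$ seminorm of the twisting angle is finite. In that case we also find the exact large time asymptotics, uniformly in the diffusive range, and matching off-diagonal Gaussian bounds. In particular, Davies' ratio limit conjecture holds for locally twisted tubes. We show that it fails for some tubes whose twisting decays only slightly too slowly.
\end{abstract}

\maketitle

\section{Introduction}

Let $\omega\subset\R^2$ be a bounded domain, $E_1$ the lowest eigenvalue of its Dirichlet Laplacian and $\psi>0$ the normalized eigenfunction. Turning each section $\omega\times\{s\}$ of $\Omega_0=\omega\times\R$ by an angle $\theta(s)$ produces a twisted tube $\Omega$. We label the points of $\Omega$ by the corresponding points $x=(x',s)$, $y=(y',r)$ of $\Omega_0$, so that $\psi(x')$ is comparable to the distance to $\pd\Omega$, and we study
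\[
k(t,x,y)=\e^{t(\Delta^D_\Omega+E_1)}(x,y).
\]
In a straight tube $k(t,x,x)$ decays like $t^{-1/2}$. Twisting generates a Hardy inequality \cite{ekk} and accelerates the decay of the semigroup \cite{kz}. The sharpest pointwise result known to us is due to Grillo, Kova\v r\'{\i}k and Pinchover \cite{gkp}: if $\dot\theta\not\equiv0$ has \emph{compact support}, then, with $\jp s=1+|s|$,
\begin{equation}\label{gkp}
k(t,x,x)\asymp\frac{\psi(x')^2}{\sqrt t}\,\min\Big\{\frac{\jp s^2}{t},1\Big\},\qquad t\ge1 .
\end{equation}
Off the diagonal they prove an upper bound only. They also leave open whether Davies' conjecture \cite{da97}, that $k(t,x,y)/k(t,x_0,y_0)$ converges as $t\to\infty$, holds in a twisted tube.

Our main result, Theorem \ref{main}, removes every condition at infinity. We attach to the tube a one-dimensional Green function $\G(s,r)$, such that the Green function of $-\Delta_\Omega^D-E_1$ is comparable to $\psi(x')\psi(y')\G(s,r)$ for $|s-r|\ge2$. Put
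\begin{equation}\label{dRT}
d(z)=\G(z,z),\qquad R(s,z)=\frac{\G(s,z)}{\G(z,z)},\qquad T(s,z)=\Big|\int_s^z d(r)\dd r\Big|,
\end{equation}
\begin{equation}\label{K}
\K(t,s)=\frac1{\sqrt t}\,\sup_{z\in\R}\ R(s,z)^2\exp\Big(-\frac{(t-T(s,z))_+}{d(z)^2}\Big).
\end{equation}
Then for \emph{every} bounded Lipschitz function $\dot\theta\not\equiv0$ we have
\[
C^{-1}\psi(x')^2\,\K(Ct,s)\le k(t,x,x)\le C\,\psi(x')^2\,\K(t/C,s),\qquad t\ge1 .
\]

The twisting acts like a potential. Its size is in general not $\dot\theta^2$ but the $H^{1/2}$ energy density
\[
W(s)=\int_{-1}^1\frac{|\theta(s+r)-\theta(s)|^2}{r^2}\dd r .
\]
We show in Theorem \ref{iff} that the upper bound in \eqref{gkp} is always true, and that the lower bound holds if and only if
\begin{equation}\label{SR}
\int_\R\jp s\,W(s)\dd s<\infty .
\end{equation}
It suffices that $\int\jp s\,\dot\theta^2<\infty$. Slower decay gives different laws, see Corollary \ref{examples}. For instance, $|\dot\theta|=a/|s|$ near infinity leads to a power of $t$ which depends on $a$ and $\omega$.

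Under \eqref{SR} we go from bounds to asymptotics. There are two positive solutions $h_\pm$ of $(-\Delta^D_\Omega-E_1)h=0$ with $h_\pm\sim|s|\psi$ as $s\to\pm\infty$, each bounded at the other end. Theorem \ref{asym} states that, for every $M$ and uniformly for $|s-r|\le M\sqrt t$,
\begin{equation}\label{exact}
k(t,x,y)=(1+o(1))\,\frac{h_+(x)h_+(y)+h_-(x)h_-(y)}{\sqrt{4\pi}\ t^{3/2}}\ \Psi\Big(\frac{sr}t\Big)\,\e^{-\frac{(s-r)^2}{4t}}\qquad(t\to\infty),
\end{equation}
where $\Psi(\xi)=(1-\e^{-\xi})/\xi$ for $\xi>0$ and $\Psi(\xi)=1$ for $\xi\le0$. This answers the question of \cite{gkp} about locally twisted tubes. The same theorem gives two-sided Gaussian bounds for all $x,y$ and $t\ge1$. Davies' conjecture does not extend to all twisted tubes: it can fail once the weight in \eqref{SR} is replaced by any weight which is $o(|s|)$, see Theorem \ref{counter}.

Let us comment on related work. For one-dimensional Schr\"odinger operators, asymptotics at fixed points go back to Murata \cite{mu}; for domains with conical ends see \cite{cdmps}. Two-sided bounds on manifolds with ends were obtained in \cite{gs}, and with Dirichlet conditions in \cite{ds}, where cylindrical Dirichlet ends are not covered. Our Gaussian bounds have the form which \cite{gs} suggests after a ground state transformation. Potentials of inverse square type and of long range in $\R^n$ are treated in \cite{iko} and \cite{cw}, and Corollary \ref{examples} is the analogue for tubes. Davies' conjecture was disproved for graphs by Kozma \cite{ko}, who also outlined a version for manifolds, and for a warped product surface by Li \cite{li}. Our example uses their mechanism of two ends which dominate in turn, but it is a Euclidean domain. Ideas borrowed in the proofs are credited where they are used.

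Section \ref{sec-prelim} fixes the hypotheses and estimates the Green function. The main theorem is proved in Section \ref{sec-bounds} and evaluated in terms of $\theta$ in Section \ref{sec-twist}. Section \ref{sec-asym} contains the asymptotics and the off-diagonal bounds, and Section \ref{sec-davies} the counterexample. One technical lemma is proved in the appendix.

\section{Preliminaries}\label{sec-prelim}

The following two hypotheses are in force everywhere.

\begin{assumption}
The set $\omega$ is bounded, open and connected, it has a $C^2$ boundary, and it is not invariant under all rotations about the origin.
\end{assumption}

\begin{assumption}
The function $\theta$ is not constant, and $\dot\theta$ is bounded and Lipschitz.
\end{assumption}

Positive constants $c,C$ depend on $\omega$ and $\theta$, and $f_1\asymp f_2$ means $cf_1\le f_2\le Cf_1$. The norm and scalar product of $L^2(\omega)$ carry the index $\omega$. Those of $L^2(\Omega_0)$ and $L^2(\R)$ carry none. We write $\Omega_I=\omega\times I$ and $S_a^\ell=\omega\times(a-\ell,a+\ell)$. Solutions and test functions are real and vanish on $\pd\omega\times\R$.

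In the coordinates of $\Omega_0$ the operator $-\Delta^D_\Omega-E_1$ becomes
\[
H=-\Delta'-D^2-E_1,\qquad D=\pd_s+\dot\theta\,\pd_\varphi,\qquad \pd_\varphi=x_1\pd_2-x_2\pd_1 .
\]
Its form on $H^1_0(\Omega_0)$ is $Q[u]=\int_\R q[u]\dd s$, where
\[
q[u](s)=\|\nabla'u\|_\omega^2-E_1\|u\|_\omega^2+\|Du\|_\omega^2\ge0 .
\]
Let $\chi=\pd_\varphi\psi\in H^1(\omega)\cap C(\overline\omega)$. Then $(\chi,\psi)_\omega=0$. By Hopf's lemma $\chi$ does not vanish identically on $\pd\omega$, since the rotation field is not everywhere tangent to $\pd\omega$.

Write $u=f(s)\psi+\phi$ with $(\phi,\psi)_\omega=0$. Then $Du=f'\psi+(\pd_s\phi+\dot\theta f\chi)+\dot\theta\pd_\varphi\phi$, and the first two terms are orthogonal. The spectral gap in $\omega$ gives
\begin{equation}\label{split}
q[u]\asymp f'^2+\|\nabla'\phi\|_\omega^2+\|\pd_s\phi+\dot\theta f\chi\|_\omega^2,\qquad (Du,\psi)_\omega=f'-\dot\theta\,(\phi,\chi)_\omega .
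\end{equation}
Since $\pd_\varphi$ is antisymmetric, $(\|u\|_\omega^2)'=2(u,Du)_\omega$. Hence $|(\|u\|_\omega)'|^2\le q[u]$, and
\begin{equation}\label{unit}
q[fe]=f'^2+q[e]f^2\qquad\text{if }f=f(s)\text{ and }\|e\|_\omega\equiv1 .
\end{equation}
If $Hu=0$, then testing with $\zeta(s)v$ shows that
\begin{equation}\label{flux}
(Du,v)_\omega'=q(u,v)\qquad\text{for every }v .
\end{equation}
On a bounded slab $\Omega_I$ the Dirichlet realization of $H$ satisfies $H_I\ge\pi^2/|I|^2$, so the maximum principle holds. We set $G_I=H_I^{-1}$ and $G=\int_0^\infty\e^{-tH}\dd t=\lim_{I\uparrow\R}G_I$.

The operator $H$ is uniformly elliptic with Lipschitz coefficients, and $\Omega$ is uniformly of class $C^{1,1}$. We use three standard local facts, with constants independent of $a$.

\smallskip
\noindent(L1) \emph{Regularity} \cite{gt,lie}. For fixed $\ell<\ell'$,
\begin{align*}
\|u\|_{L^\infty(S_a^\ell)}&\le C\big(\|u\|_{L^2(S_a^{\ell'})}+\|Hu\|_{L^2(S_a^{\ell'})}\big),\\
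\|u\|_{C^{1,1/2}(S_a^\ell)}&\le C\big(\|u\|_{L^2(S_a^{\ell'})}+\|Hu\|_{L^\infty(S_a^{\ell'})}\big).
\end{align*}
If $\pd_tu+Hu=0$ in $(t-1,t]\times S_a^2$, then $\|u(t)\|_{C^{1,1/2}(S_a^1)}\le C\sup|u|$.

\smallskip
\noindent(L2) \emph{Boundary Harnack principle} \cite{an}, combined with Hopf's lemma. If $u>0$ and $Hu=0$ in $S_a^2$, then $u(x)\asymp\psi(x')\|u(\cdot,a)\|_\omega$ in $S^1_a$.

\smallskip
\noindent(L3) \emph{Crude lower bound}, from the interior ball condition and chaining, cf.\ \cite{zh}. For $t\ge1$,
\[
k(t,x,y)\ge c\,\psi(x')\psi(y')\,\e^{-Ct-C(s-r)^2/t}.
\]

Note that $|u|\le C\psi\|u\|_{C^1}$ on a slab. By \emph{interpolation} we shall mean that a family which is bounded in $C^{1,1/2}(S^1_a)$ and tends to $0$ in $L^2(S^1_a)$ tends to $0$ in $C^1(S^1_a)$.

Let $\mathcal H_\mu$ be the spectral subspace of $H$ for $[0,\mu]$. The spectral function $\sigma_x(\mu)=\sup\{u(x)^2: u\in\mathcal H_\mu,\ \|u\|\le1\}$ satisfies
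\begin{equation}\label{laplace}
k(t,x,x)=t\int_0^\infty\e^{-\mu t}\sigma_x(\mu)\dd\mu .
\end{equation}
We have $\sup_s\|u\|_\omega^2\le\|u\|\,Q[u]^{1/2}$. By (L1) it follows that
\begin{equation}\label{reg}
\|u\|_{C^{1,1/2}(S^1_a)}\le C\sum_{j=0}^2\|H^ju\|^{1/2}\|H^{j+1/2}u\|^{1/2},
\end{equation}
and therefore, for all $\mu,t>0$,
\begin{equation}\label{apriori}
\sigma_x(\mu)\le C\psi(x')^2(1+\mu)^4\mu^{1/2},\qquad k(t,x,x)\le C\psi(x')^2(1+t^{-4})\,t^{-1/2}.
\end{equation}

\begin{lemma}\label{positive}
Up to a constant factor, $Hh=0$ has exactly one positive solution $h_+$ which is bounded for $s<0$, and exactly one, $h_-$, which is bounded for $s>0$. Put $g_\pm=\|h_\pm\|_\omega$, $e_\pm=h_\pm/g_\pm$ and $V_\pm=q[e_\pm]$. Then
\[
h_\pm\asymp\psi g_\pm,\qquad g_\pm''=V_\pm g_\pm,\qquad 0\le\pm g_\pm'\le Cg_\pm,\qquad\|e_\pm-\psi\|_\omega^2\le CV_\pm,\qquad V_\pm\not\equiv0 .
\]
\end{lemma}

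\begin{proof}
If $u>0$ solves $Hu=0$ and $N=\|u\|_\omega$, then $(NN')'=q[u]$ by \eqref{flux}. So $N''=q[u/N]N\ge0$ by \eqref{unit}. Solve $Hu=0$ in $S_0^n$ with the values $0$ at $s=-n$ and $\psi$ at $s=n$, and normalize by $N(0)=1$. By convexity $N$ is nondecreasing. By (L1) and (L2) a subsequence converges to a solution $h_+\asymp\psi g_+$ with $0\le g_+'\le Cg_+$. We obtain $h_-$ in the same way.

Write $e_\pm=f\psi+\phi$. Then $f>0$, $f^2+\|\phi\|^2_\omega=1$ and $\|\phi\|_\omega^2\le CV_\pm$, which gives the bound on $e_\pm-\psi$. If $V_\pm\equiv0$, then $e_\pm=\psi$ and $\dot\theta\chi\equiv0$, which is excluded. Thus $g_\pm$ grows at least linearly at $\pm\infty$.

Using $\eps h_-$ as a barrier, we see that the maximum principle holds in $\{s<a\}$ for functions bounded above by $C\psi$. With (L2) and $a\to\infty$, this shows that every positive solution $u$ which is bounded for $s<0$ is comparable to $h_+$. The solution $u-h_+\inf(u/h_+)$ is not comparable to $h_+$, so it vanishes. The argument for $h_-$ is symmetric.
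\end{proof}

We abbreviate $g=g_+$, $V=V_+$ and define
\[
\tg(s)=g(s)\int_s^\infty g^{-2},\qquad \G(s,r)=g(\min\{s,r\})\,\tg(\max\{s,r\}).
\]
Then $\tg''=V\tg$ and $g'\tg-g\tg'=1$. Also $\tg'\le\int_s^\infty g'g^{-2}-1/g=0$. The function $d=g\tg$ of \eqref{dRT} therefore satisfies the relations of Davies and Harrell \cite{dh},
\begin{equation}\label{DH}
\frac{g'}g=\frac{1+d'}{2d},\qquad\frac{\tg'}{\tg}=-\frac{1-d'}{2d},\qquad\Big(\log\frac g\tg\Big)'=\frac1d,\qquad|d'|\le1 .
\end{equation}
Moreover $d\ge c$, because $g'\le Cg$. We have $R(s,z)=g(s)/g(z)$ for $z\ge s$ and $R(s,z)=\tg(s)/\tg(z)$ for $z\le s$. Thus $R\le1$, and $R(s,z)$ decreases as $z$ moves away from $s$. Furthermore $R(s,z')\ge R(s,z)R(z,z')$, with equality if $z$ lies between $s$ and $z'$.

\begin{lemma}
For $u\in H^1_0(\Omega_0)$ and $s\in\R$,
\begin{equation}\label{hardy}
\|u(\cdot,s)\|_\omega^2\le C\,d(s)\,Q[u],\qquad\int_\R\|u\|_\omega^2\,d^{-2}\le C\,Q[u].
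\end{equation}
\end{lemma}

\begin{proof}
For $u=h_+w\in C_0^\infty(\Omega_0)$ we have
\[
Q[u]=\int h_+^2(|\nabla'w|^2+|Dw|^2)\ge c\int\psi^2g^2|\pd_sw|^2 .
\]
For fixed $x'$, the Cauchy--Schwarz inequality gives $g(s)^2w(s)^2\le d(s)\int g^2w'^2$. Since $g^2/d^2=(g^2/d)'$, an integration by parts gives $\int g^2w^2d^{-2}\le4\int g^2w'^2$. Multiply by $\psi^2$ and integrate over $\omega$.
\end{proof}

The weight $1/(4d^2)$ is the optimal one-dimensional Hardy weight of \cite{dfp}. Let $F_a=\psi\mathbf 1_{S_a^1}$.

\begin{lemma}\label{green}
\textup{(i)} $g_-\asymp\tg$, and $GF_a(x)\asymp\psi(x')\G(s,a)$.

\textup{(ii)} $G(x,y)\ge c\,\psi(x')\psi(y')\G(s,r)$. The reverse inequality, with a constant $C$, holds for $|s-r|\ge2$.

\textup{(iii)} There is $A>0$ such that $G_{(a,b)}(x,y)\ge c\,\psi(x')\psi(y')\G(s,r)$ whenever $\int_a^{\min\{s,r\}}d^{-1}\ge A$ and $\int_{\max\{s,r\}}^bd^{-1}\ge A$.
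\end{lemma}

\begin{proof}
(i) Let $u=G_IF_a$ with $I$ large. By \eqref{hardy}, $Q[u]=(F_a,u)\le C(d(a)Q[u])^{1/2}$, so $\|u\|_\omega\le Cd(a)$ for $|s-a|\le2$. By (L1), $u\le C\psi d(a)$ in $S_a^1$.

In the other direction, use $(F_a,GF_a)\ge(F_a,v)^2/Q[v]$ with $v=h_+\int_{\max\{s,a\}}^\infty g^{-2}$. This function can be cut off at both ends at arbitrarily small cost. It has $Q[v]=d(a)/g(a)^2$ and $(F_a,v)\ge c\,d(a)/g(a)$, so $(F_a,GF_a)\ge c\,d(a)$. Since $GF_a\ge\e^{-H}GF_a$, (L3) gives $GF_a\ge c\,\psi d(a)$ in $S^1_a$.

By the maximum principle, applied to $G_IF_a$ for the upper bounds,
\[
GF_a\asymp d(a)\,h_+/g_+(a)\quad(s\le a),\qquad GF_a\asymp d(a)\,h_-/g_-(a)\quad(s\ge a).
\]
The identity $(F_a,GF_b)=(F_b,GF_a)$ now yields $\tg(b)/g_-(b)\asymp\tg(a)/g_-(a)$ for all $a<b$. This proves (i).

(ii) By (L3), $G(x,y)\ge\int k(1,x,\cdot)G(\cdot,y)\ge c\,\psi(x')GF_s(y)$. If $|s-r|\ge2$, then (L2) gives $G(x,y)\le C\psi(y')GF_r(x)$. Now use (i).

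(iii) For large $A$ the point $r$ is at distance at least $2$ from $a$ and $b$. By (ii), the maximum principle and \eqref{DH},
\[
\frac{(G-G_{(a,b)})(x,y)}{\psi(x')\psi(y')}\le C\,\frac{g(a)}{\tg(a)}\,\tg(s)\tg(r)+C\,\frac{\tg(b)}{g(b)}\,g(s)g(r)\le C\e^{-A}\G(s,r).
\]
Choose $A$ large and use the lower bound in (ii).
\end{proof}

Covering $I$ by subintervals of length $2$, we deduce from (i) that
\begin{equation}\label{Gup}
G_I(\psi w)(x)\le C\psi(x')\int_I\G(s,r)w(r)\dd r\qquad\text{if }|I|\ge2,\ w>0,\ |w'|\le Cw .
\end{equation}

\section{Heat kernel bounds}\label{sec-bounds}

\begin{theorem}\label{main}
Let $\K$ be given by \eqref{K}. There is $C\ge1$ such that for all $x\in\Omega_0$ and $t\ge1$,
\[
C^{-1}\psi(x')^2\,\K(Ct,s)\le k(t,x,x)\le C\,\psi(x')^2\,\K(t/C,s).
\]
\end{theorem}

\begin{remark}
The formula describes the cheapest way for a Brownian loop to survive. It travels to a section $z$ and back, which costs $R(s,z)^2$ and takes a time of order $T(s,z)$. It spends the remaining time near $z$, where it is killed at a rate of order $d(z)^{-2}$.
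\end{remark}

\begin{remark}
The two bounds use different multiples of $t$. This is immaterial when the twisting decays at least like $1/|s|$, see Proposition \ref{critical}. For slower decay the theorem does not identify the constant in the exponent. Nor do we prove matching off-diagonal bounds when \eqref{SR} fails.
\end{remark}

The upper bound comes from an estimate of the spectral function, and the lower bound from a subsolution. Both use only the Green function estimates and the local facts of Section \ref{sec-prelim}.

\subsection{The upper bound}

\begin{lemma}\label{spectral}
There is $c_0\in(0,1]$ with the following property. If $\lambda>0$ and $\lambda d^2\le1$ on a bounded interval $I=(z_-,z_+)$, then for $x\in\Omega_I$,
\[
\sigma_x(c_0\lambda)\le C\psi(x')^2\lambda^{1/2}w(s)^2,\qquad w(s):=\sum_\pm R(s,z_\pm)\,\e^{\lambda T(s,z_\pm)/2}.
\]
\end{lemma}

\begin{proof}
Since $d\ge c$, we have $\lambda\le C$ and $|w'|\le Cw$. If $|I|<2$, then $w\ge c$ and \eqref{apriori} applies. Let $|I|\ge2$. We claim that
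\begin{equation}\label{key}
\G(s,r)\,w(r)\le w(s)\,d(r)\,\e^{-\lambda T(s,r)/2},\qquad s,r\in I .
\end{equation}
By symmetry it suffices to check this for the summand $g(\cdot)\,\e^{\lambda T(\cdot,z_+)/2}$. For $r\ge s$ it is an equality. For $r<s$ it follows from
\[
\frac{g(r)^2\tg(s)}{g(s)}=d(r)\exp\Big(-\int_r^s\frac1d\Big),\qquad\int_r^s\frac1d\ge\lambda T(r,s).
\]
Integrating \eqref{key} in $r$ gives $\lambda\int_I\G(s,r)w(r)\dd r\le4w(s)$. So $G_I(\psi w)\le C_1\lambda^{-1}\psi w$ by \eqref{Gup}, with some $C_1\ge1$.

Let $\mu=c_0\lambda$ with $c_0=1/(2C_1)$. Let $M$ be the supremum of $|u|/(\psi w)$ over $\Omega_I$ and over the unit ball of $\mathcal H_\mu$. It is finite by \eqref{apriori}. For $u$ in this ball, $u-G_IHu$ is a solution in $\Omega_I$ with the same boundary values as $u$. By \eqref{apriori} and the maximum principle,
\[
|u-G_IHu|\le C\lambda^{1/4}\Big(\frac{h_+}{g_+(z_+)}+\frac{h_-}{g_-(z_-)}\Big)\le C\lambda^{1/4}\psi w .
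\]
Since $Hu\in\mathcal H_\mu$ and $\|Hu\|\le\mu$, we have $|Hu|\le\mu M\psi w$. Hence $M\le C\lambda^{1/4}+M/2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Let $\eps=c_0/4$ and $\mu=c_0\lambda>0$. We show that
\begin{equation}\label{sigma}
\sigma_x(\mu)\le C\psi(x')^2(1+\mu)^4\sqrt{\mu t}\ \e^{\mu t/2}\,\K(\eps t,s).
\end{equation}
The upper bound then follows from \eqref{laplace}.

If $\lambda d(s)^2\ge1$, the choice $z=s$ in \eqref{K} gives $\sqrt t\,\K(\eps t,s)\ge\e^{-\eps\lambda t}$, and \eqref{sigma} follows from \eqref{apriori}. Otherwise let $z_-<s<z_+$ be the nearest points at which either $\lambda d^2=1$ or $T(s,\cdot)=\eps t$. In both cases
\[
R(s,z_\pm)^2\le\sqrt t\,\K(\eps t,s)\,\e^{\eps\lambda t},\qquad \lambda T(s,z_\pm)\le\eps\lambda t .
\]
Since $2\eps\lambda=\mu/2$, Lemma \ref{spectral} gives \eqref{sigma}.
\end{proof}

\subsection{The lower bound}

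\begin{lemma}\label{record}
There are $\kappa\in(0,1]$ and $C_2$ with the following property. If $d\le\ell:=d(z)$ between $s$ and $z$, then for all $t>0$,
\[
k(t,x,x)\ge c\,\psi(x')^2\,\frac{R(s,z)^2}{\ell}\,\exp\Big(\frac{\kappa T(s,z)-C_2t}{\ell^2}\Big).
\]
\end{lemma}

\begin{proof}
Let $z\ge s$, the other case being symmetric. Put $Y=[z,z+\ell/2]$. By \eqref{DH}, $g\asymp g(z)$ and $\tg\asymp\tg(z)$ on $Y$. Choose $I=(a,b)$ with $\int_a^sd^{-1}=\int_{z+\ell/2}^bd^{-1}=A$. Since $|(\log d)'|\le1/d$, we have $d\le2\e^A\ell$ on $I$. By \eqref{hardy}, $H_I\ge2\lambda$, where $\lambda=c_1\ell^{-2}$. Set
\[
F=\ell^{-2}\psi\mathbf 1_{\Omega_Y},\qquad w=(H_I-\lambda)^{-1}F=\sum_{n\ge0}\lambda^nG_I^{n+1}F .
\]
Then $\|w\|^2\le C\ell$. By Lemma \ref{green}(iii), $w\ge G_IF\ge c\psi$ on $\Omega_Y$. Thus $H_Iw=\lambda w+F\le C\ell^{-2}w$, and consequently
\begin{equation}\label{sub}
\e^{-tH}w\ge\e^{-tH_I}w\ge\e^{-Ct/\ell^2}w .
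\end{equation}

To bound $G_I^{n+1}F(x)$ from below, we apply Lemma \ref{green}(iii) to each factor and keep only the ordered configurations $s<r_1<\dots<r_n<z\le r$. For these,
\[
\G(s,r_1)\G(r_1,r_2)\cdots\G(r_n,r)=g(s)\,d(r_1)\cdots d(r_n)\,\tg(r).
\]
Hence $G_I^{n+1}F(x)\ge c^{n+1}\psi(x')R(s,z)\,T(s,z)^n/n!$. Summing over $n$,
\[
w(x)\ge c\,\psi(x')R(s,z)\,\e^{c\lambda T(s,z)} .
\]
It remains to combine \eqref{sub} with $k(t,x,x)\ge(\e^{-tH/2}w)(x)^2/\|w\|^2$.
\end{proof}

\begin{lemma}\label{free}
If $1\le t\le d(s)^2$, then $k(t,x,x)\ge c\,\psi(x')^2t^{-1/2}$.
\end{lemma}

\begin{proof}
The function $\Phi(\tau)=(F_s,\e^{-\tau H}F_s)$ is decreasing, and $\Phi(\tau)\le C\tau^{-1/2}$ by \eqref{apriori}. Let $2\le\ell\le d(s)/2$, and let $\zeta$ be the tent function of height $1$ on $[s-\ell,s+\ell]$. On this interval $g\asymp g(s)$. So $v=\zeta h_+/g(s)$ satisfies $(F_s,v)\ge c$ and $Q[v]+\ell^{-2}\|v\|^2\le C/\ell$. Therefore
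\[
c\,\ell\le(F_s,(H+\ell^{-2})^{-1}F_s)=\int_0^\infty\e^{-\tau/\ell^2}\Phi(\tau)\dd\tau\le C\sqrt t+\ell^2\Phi(t).
\]
Take $\ell=M\sqrt t$ with a large constant $M$. If $d(s)\ge2M\sqrt t$, we get $\Phi(t)\ge ct^{-1/2}$. By (L3), $k(t,x,x)\ge k(t+2,x,x)\ge c\,\psi(x')^2\Phi(t)$. If $d(s)<2M\sqrt t$, use Lemma \ref{record} with $z=s$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Let $C_3=C_2/\kappa$ and fix $z$, say $z\ge s$. We have to show that
\begin{equation}\label{goal}
k(t,x,x)\ge c\,\psi(x')^2\,t^{-1/2}R(s,z)^2\exp\Big(-\frac{(C_3t-T(s,z))_+}{d(z)^2}\Big).
\end{equation}
Let $\ell=d(z^*)$ be the maximum of $d$ on $[s,z]$.

Suppose that $\ell^2\ge t$. If $d(s)^2\ge t$, use Lemma \ref{free}. Otherwise apply Lemma \ref{record} at the first point $z'\in[s,z]$ with $d(z')^2=t$, and note that $R(s,z')\ge R(s,z)$.

Suppose that $\ell^2<t$. By \eqref{DH},
\[
-2\log R(z^*,z)=\int_{z^*}^z\frac{1+d'}{d}\ge\frac{z-z^*+d(z)-\ell}{\ell}\ge\frac{T(z^*,z)}{\ell^2}-1 .
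\]
Moreover,
\[
T(z^*,z)+(C_3t-T(s,z))_+\ge(C_3t-T(s,z^*))_+\ge C_2t-\kappa T(s,z^*).
\]
Since $d(z)\le\ell$ and $t^{-1/2}\le\ell^{-1}$, Lemma \ref{record} at the point $z^*$ implies \eqref{goal}.
\end{proof}

\section{Dependence on the twisting}\label{sec-twist}

\begin{theorem}\label{iff}
The upper bound in \eqref{gkp} always holds. The lower bound holds if and only if \eqref{SR} is satisfied.
\end{theorem}

The link between $V_\pm$ and $\theta$ is the following lemma, proved in Appendix \ref{app}.

\begin{lemma}\label{effective}
\textup{(i)} $\int_{a-1}^{a+1}W\le C\int_{a-2}^{a+2}V_\pm$ for all $a\in\R$.

\textup{(ii)} There is $u_0=\psi+\phi_0$, locally in $H^1$ and vanishing on $\pd\Omega_0$, such that $(\phi_0,\psi)_\omega=0$ and $q[u_0]+\|\phi_0\|_\omega^2\le CW$.
\end{lemma}

Put $m=g'/g$, so that $0\le m\le1/d$ and $V=m'+m^2$. As a first consequence, $d$ is comparable to Otelbaev's averaging function of $W$ (see \cite{cs} for the one-dimensional prototype):
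\begin{equation}\label{otelbaev}
\frac1{d(s)}\asymp\inf_{\ell\ge1}\Big(\frac1\ell+\int_{s-\ell}^{s+\ell}W\Big).
\end{equation}
Indeed, the upper bound on $1/d$ follows by inserting $\zeta u_0$ into \eqref{hardy}, where $\zeta$ is the tent function on $[s-\ell,s+\ell]$. For the converse we may assume $d(s)\ge10$, since $W$ is bounded. The integral of $V=m'+m^2$ over $|r-s|<d(s)/2$ is at most $C/d(s)$. So we take $\ell=d(s)/5$ and use Lemma \ref{effective}(i).

Next, $d(z)\le C\jp z$ implies $T(s,z)\le C(\jp s^2+\jp z^2)$. Hence there is $\delta>0$ such that for every $N$,
\begin{equation}\label{cut}
\exp\Big(-\frac{(t-T(s,z))_+}{d(z)^2}\Big)\le C_N\min\Big\{1,\frac{\jp z^2}t\Big\}^N\qquad\text{if }\jp s^2\le\delta t .
\end{equation}

\begin{proposition}\label{critical}
Assume that
\begin{equation}\label{IS}
\sup_{r\ge1}\ r\int_{|s|>r}W<\infty,
\end{equation}
and put $\mathcal I_\pm(r)=\int_0^rs\,W(\pm s)\dd s$. Then $g_+g_-\asymp d\asymp\jp s$, and for $r\ge1$,
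\begin{equation}\label{growth}
c\,\mathcal I_\pm(r)-C\le\log\frac{g_\pm(\pm r)}{r}\le C\,\mathcal I_\pm(r)+C .
\end{equation}
For $t\ge1$ and $|s|\ge\sqrt t$ we have $k(t,x,x)\asymp\psi(x')^2t^{-1/2}$. For $t\ge1$ and $|s|\le\sqrt t$,
\begin{equation}\label{twoends}
k(t,x,x)\asymp\frac{\psi(x')^2}{\sqrt t}\Big(\frac{g_+(s)^2}{g_+(\sqrt t)^2}+\frac{g_-(s)^2}{g_-(-\sqrt t)^2}\Big).
\end{equation}
\end{proposition}

\begin{proof}
The choice $\ell=|s|/2$ in \eqref{otelbaev} gives $d\asymp\jp s$. Thus $m\le C/\jp s$, and $m^2$, $V$, $W$ are integrable. Since $g_-(-r)/r\asymp1/g(-r)$, the estimate \eqref{growth} at the left end concerns $\int_{-r}^0m$. The right end is symmetric.

For the lower bound let $s\le-1$. Then $g(3s)\asymp g(s)$ and $g'(s)\ge\int_{3s}^sVg$, so $m(s)\ge c\int_{3s}^sV$. Integrate in $s$ and use Lemma \ref{effective}(i).

For the upper bound let $j=(Dh_+,u_0)_\omega$ and $\mathcal W(s)=\int_{-\infty}^sW$. By \eqref{flux}, $j'=q(h_+,u_0)$ and $\int_{-\infty}^sq[h_+]\le g(s)^2m(s)$. Hence $j\in L^2(-\infty,0)$ and $j'\in L^1(-\infty,0)$. It follows that $j(-\infty)=0$ and $|j|\le Cg\sqrt{m\mathcal W}$. On the other hand, $(De_+,e_+)_\omega=0$ gives
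\[
j/g=m\,(e_+,u_0)_\omega+(De_+,u_0-e_+)_\omega\ge m\,(c-C\sqrt W)-C\sqrt V(\sqrt V+\sqrt W).
\]
Therefore $m\le C(\mathcal W+V+W+m^2)$. Finally, $\int_{-r}^0\mathcal W\le\mathcal I_-(r)+C$ by \eqref{IS}. This proves \eqref{growth}.

For $|s|\ge\sqrt t$ the heat kernel estimate follows from Theorem \ref{main} with $z=s$. Let $|s|\le\sqrt t$ and $M=\max_\pm R(s,\pm\sqrt t)$. The choice $z=\pm\sqrt t$ gives the lower bound in \eqref{twoends}. For $|z|\ge\sqrt t$ we have $R(s,z)\le M$. For $|z|\le\sqrt t$, \eqref{DH} and $d\asymp\jp\cdot$ give some $N$ with
\[
M\ge R(s,z)\max_\pm R(z,\pm\sqrt t)\ge c\,R(s,z)\,(\jp z/\sqrt t)^N .
\]
If $\jp s^2/t$ is small, the upper bound now follows from \eqref{cut}. Otherwise $M\ge c$, and it follows from \eqref{apriori}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
If \eqref{SR} holds, then so does \eqref{IS}, and $\mathcal I_\pm$ are bounded. Thus $g_\pm\asymp1+(\pm s)_+$, and Proposition \ref{critical} gives \eqref{gkp}.

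For a general twisting, \eqref{cut} with $N=2$ gives
\begin{equation}\label{K32}
t^{3/2}\K(t,s)\le C\sup_z\ \jp z^2R(s,z)^2\min\{1,\jp z^2/t\}\qquad\text{if }\jp s^2\le\delta t .
\end{equation}
Since $g$ and $\tg$ are monotone, convex and not constant, $\jp zR(s,z)\le C\jp s$. Together with \eqref{apriori} this proves the upper bound in \eqref{gkp}.

Assume now the lower bound in \eqref{gkp}. Letting $t\to\infty$ in \eqref{K32}, we find
\[
c\jp s\le\max\Big\{\frac{g(s)}{g'(+\infty)},\ \frac{\tg(s)}{|\tg'(-\infty)|}\Big\}\qquad\text{for all }s .
\]
As $\tg$ is bounded on $\R_+$, this forces $g'(+\infty)<\infty$. Likewise $|\tg'(-\infty)|<\infty$. From $g''=Vg$, $\tg''=V\tg$ and the linear growth of $g$ and $\tg$ we get $\int\jp sV<\infty$. Lemma \ref{effective}(i) yields \eqref{SR}.
\end{proof}

\begin{corollary}\label{examples}
\textup{(i)} If $|s\dot\theta(s)|=a$ for large $|s|$, then for all $x$ and $t\ge1$,
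\[
k(t,x,x)\asymp\frac{\psi(x')^2}{\sqrt t}\min\Big\{\frac{\jp s^2}t,1\Big\}^{\frac12+\nu},\qquad\nu=\sqrt{\tfrac14+a^2\|\pd_\varphi\psi\|_\omega^2}\,.
\]
\textup{(ii)} If $|\dot\theta(s)|\asymp|s|^{-\alpha}$ for large $|s|$, with $0\le\alpha<1$, then $-\log k(t,x,x)\asymp t^{\frac{1-\alpha}{1+\alpha}}$ for fixed $x$ and large $t$.
\end{corollary}

\begin{proof}
(i) Condition \eqref{IS} holds, so it suffices to show that $g_\pm(\pm r)\asymp r^{1/2+\nu}$. Write $h_+=f\psi+\phi$. Then $f\asymp g$ and $\|\nabla'\phi\|_\omega\le C\sqrt Vf$. Put $b=(\phi,\chi)_\omega$ and $P=(Dh_+,\psi)_\omega-\dot\theta b$. By \eqref{split}, and by \eqref{flux} with $v=\psi$,
\[
f'=P+2\dot\theta b,\qquad P'=\dot\theta^2\|\chi\|_\omega^2f+\dot\theta^2(\pd_\varphi\phi,\chi)_\omega-\ddot\theta b .
\]
For large $s$ the vector $X=(f,sP)$ therefore solves
\[
sX'=\Big[\begin{pmatrix}0&1\\a^2\|\chi\|_\omega^2&1\end{pmatrix}+O(\sqrt V)\Big]X .
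\]
The constant matrix has the eigenvalues $\frac12\pm\nu$, and $\int^\infty\sqrt V\,s^{-1}\dd s<\infty$ because $V\in L^1$. By Levinson's theorem \cite[Ch.~3, Thm.~8.1]{cl}, $f\asymp s^{1/2+\nu}$ or $f\asymp s^{1/2-\nu}$. The second case is excluded since $g$ is unbounded. The left end is symmetric.

(ii) Here $W\asymp|s|^{-2\alpha}$ for large $|s|$, so $d\asymp\jp s^\alpha$ by \eqref{otelbaev}. For fixed $s$ and large $|z|$ we get $T(s,z)\asymp|z|^{1+\alpha}$, and $-\log R(s,z)\asymp|z|^{1-\alpha}$ by \eqref{DH}. Optimizing over $z$ in \eqref{K} leads to $|z|\asymp t^{1/(1+\alpha)}$ and to the stated exponent.
\end{proof}

\section{Exact asymptotics and off-diagonal bounds}\label{sec-asym}

In this section we assume \eqref{SR}. Then $g_\pm\asymp1+(\pm s)_+$, and by convexity we can normalize $h_\pm$ so that $g_\pm(s)/|s|\to1$ as $s\to\pm\infty$. Put $\gamma_t(s)=\min\{1,\jp s/\sqrt t\}$ and
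\[
\Xi(t,s,r)=\begin{cases}\gamma_t(s)\gamma_t(r),&sr\ge0,\\ t^{-1/2}\big(\gamma_t(s)+\gamma_t(r)\big),&sr<0 .\end{cases}
\]

\begin{theorem}\label{asym}
Assume \eqref{SR}. For every $M>0$, formula \eqref{exact} holds uniformly in the set $|s-r|\le M\sqrt t$. Moreover, for all $x,y\in\Omega_0$ and $t\ge1$,
\begin{equation}\label{gauss}
c\,\Xi(t,s,r)\,\e^{-C\frac{(s-r)^2}t}\le\frac{\sqrt t\ k(t,x,y)}{\psi(x')\psi(y')}\le C\,\Xi(t,s,r)\,\e^{-c\frac{(s-r)^2}t}.
\end{equation}
\end{theorem}

We first record some consequences of \eqref{SR}. The last step in the proof of Theorem \ref{iff}, and its mirror image, give $\int\jp sV_\pm<\infty$. Since $\dot\theta$ is Lipschitz, $|\dot\theta|^3\le CW$, and hence $\dot\theta\to0$ at infinity. By Lemma \ref{positive} and interpolation,
\begin{equation}\label{profile}
h_\pm(x)=(1+o(1))\,g_\pm(s)\psi(x')\qquad\text{as }|s|\to\infty,\text{ uniformly in }x' .
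\end{equation}
By \eqref{flux} the Wronskian $w_0=(Dh_+,h_-)_\omega-(h_+,Dh_-)_\omega$ is constant. Using $(De_\pm,e_\pm)_\omega=0$, we can write it as
\[
w_0=(g_+'g_--g_+g_-')(e_+,e_-)_\omega+O\big(\jp s(V_++V_-)\big).
\]
The error term tends to $0$ along some sequence $s\to+\infty$. At this end $g_+'\to1$, and $sg_-'\to0$ by convexity. Arguing in the same way at $-\infty$, we obtain
\begin{equation}\label{wronsk}
w_0=g_-(+\infty)=g_+(-\infty)>0 .
\end{equation}

\subsection{Reduction to two half-lines}

Let $H_0$ be the operator $-\mathrm d^2/\mathrm ds^2$ on $\R\setminus\{0\}$ with a Dirichlet condition at $0$. Its heat kernel on each half-line is
\[
p_t(s,r)=(4\pi t)^{-1/2}\,\e^{-(s-r)^2/4t}\,(1-\e^{-sr/t}).
\]
Let $J:L^2(\R)\to L^2(\Omega_0)$ be the isometry $Jf=f\psi$. For compactly supported twisting, the appearance of the Dirichlet condition in the scaling limit was found in \cite{kz}, see also \cite{gi}.

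\begin{lemma}\label{normconv}
$\|\e^{-tH}-J\e^{-tH_0}J^*\|\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $N=t^{1/4}$ and $\ell=t^{1/2}$. For $f\in H^1(\R)$ let $\Gamma f=0$ on $[-N,N]$, and
\[
\Gamma f(s)=f(s)-f(\pm N)\big(1-(|s|-N)/\ell\big)_+\qquad\text{for }\pm s>N .
\]
With $f^*=\max_{[-N,N]}|f|$ we have
\[
\|f-\Gamma f\|\le C\sqrt\ell\,f^*,\qquad\|(\Gamma f)'\|\le\|f'\|_{L^2(|s|>N)}+Cf^*/\sqrt\ell .
\]

Let $u=f\psi+\phi\in H^1_0(\Omega_0)$. By \eqref{hardy}, $(f^*)^2\le CNQ[u]$. By \eqref{split} and $\dot\theta\to0$, we have $\|\phi\|^2\le CQ[u]$ and $\|f'\|^2_{L^2(|s|>N)}\le(1+o(1))Q[u]$. So, uniformly in $u$,
\[
\|u-J\Gamma f\|^2\le o(t)\,Q[u],\qquad\|(\Gamma f)'\|^2\le(1+o(1))\,Q[u].
\]

Conversely, let $f\in H^1(\R)$ with $f(0)=0$, and put $u=(\Gamma f)e_+$. Now $(f^*)^2\le N\|f'\|^2$, and
\[
\int V(\Gamma f)^2\le\|(\Gamma f)'\|^2\int_{|s|>N}|s|V=o(1)\|f'\|^2 .
\]
By \eqref{unit} and Lemma \ref{positive},
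\[
\|u-Jf\|^2\le o(t)\,\|f'\|^2,\qquad Q[u]\le(1+o(1))\,\|f'\|^2 .
\]

For $\|F\|\le1$ we have $(F,(1+tH)^{-1}F)=\max_u\big(2(F,u)-\|u\|^2-tQ[u]\big)$, and the maximizer satisfies $\|u\|^2+tQ[u]\le1$. The same holds for $H_0$ and $J^*F$. Transferring each maximizer to the other problem, we get $\|(1+tH)^{-1}-J(1+tH_0)^{-1}J^*\|\to0$. Finally, approximate $\xi\mapsto\e^{1-1/\xi}$ on $[0,1]$ by polynomials without constant term.
\end{proof}

\begin{proposition}\label{additive}
As $t\to\infty$, uniformly in $x,y\in\Omega_0$,
\[
k(t,x,y)=\sum_\pm h_\pm(x)h_\pm(y)\,\frac{p_t(|s|,|r|)}{|sr|}+o(1)\,\frac{\psi(x')\psi(y')}{\sqrt t}\,\gamma_t(s)\gamma_t(r).
\]
For $sr=0$ the quotient is defined by continuity.
\end{proposition}

\begin{proof}
Let $\|F\|=1$, $u=\e^{-tH}F$ and $v=\e^{-tH_0}J^*F$. We show that, uniformly in $F$ and $x$,
\begin{equation}\label{claim}
u(x)=\sum_\pm h_\pm(x)\frac{v(\pm|s|)}{|s|}+o(1)\,\psi(x')\,t^{-1/4}\gamma_t(s).
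\end{equation}
By duality this determines $k(t,x,\cdot)$ in $L^2$, up to an error of the same size. The proposition then follows from $k(2t,x,y)=(k(t,x,\cdot),k(t,y,\cdot))$ and \eqref{gkp}.

Write $u=f\psi+\phi$. Since $Q[u]\le1/t$, the norms $\|f'\|$, $\|\phi\|$ and $\|v'\|$ are $O(t^{-1/2})$. By Lemma \ref{normconv}, $\|f-v\|=o(1)$, so $\sup|f-v|=o(t^{-1/4})$. Thus $u-v(a)\psi$ is $o(t^{-1/4})$ in $L^2(S_a^1)$, uniformly in $a$. It is $O(t^{-1/4})$ in $C^{1,1/2}(S^1_a)$ by \eqref{reg}. By interpolation,
\begin{equation}\label{outer}
u(x)=\psi(x')\big(v(s)+o(t^{-1/4})\big)\qquad\text{uniformly in }\Omega_0 .
\end{equation}
Fix $\eps\in(0,1)$ and put $L=\eps\sqrt t$. For $|s|\ge L$, \eqref{claim} follows from \eqref{outer} and \eqref{profile}.

Let $I=(-L,L)$ and $x\in\Omega_I$. By \eqref{gkp},
\[
|Hu(x)|\le k(t,x,x)^{1/2}\,\|H\e^{-tH/2}F\|\le C\psi(x')\jp s\,t^{-7/4}.
\]
Since $\G(s,r)\le d(s)\le C\jp s$, \eqref{Gup} gives $|G_IHu|\le C\eps^2\psi\jp s\,t^{-3/4}$. The function
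\[
u-G_IHu-\sum_\pm h_\pm\,v(\pm L)/L
\]
is a solution in $\Omega_I$. It is $o(t^{-1/4})\psi$ at $s=\pm L$, by \eqref{outer} and \eqref{profile}. By the maximum principle it is $o(t^{-1/4})(h_++h_-)/L=o(1)\psi\jp s\,t^{-3/4}$ in $\Omega_I$. Finally, $v(0)=0$ and $\|v''\|_\infty\le Ct^{-5/4}$ on each half-line, so
\[
\Big|\frac{v(\pm L)}L-\frac{v(\pm|s|)}{|s|}\Big|\le C\eps\,t^{-3/4}.
\]
Letting $t\to\infty$ and then $\eps\to0$ proves \eqref{claim}.
\end{proof}

\subsection{Crossing the twisted region}

If $x$ and $y$ lie far out in opposite ends, the error in Proposition \ref{additive} may exceed the kernel. To treat this case we need the preliminary bound
\begin{equation}\label{pregauss}
k(t,x,y)\le C\psi(x')\psi(y')(1+t^{-4})\,t^{-1/2}\gamma_t(s)\gamma_t(r)\,\e^{-c(s-r)^2/t},\qquad t>0 .
\end{equation}
For local twisting it is in \cite{gkp}. It follows from the diagonal bound by Grigor'yan's iteration \cite{gr}, which we recall.

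For bounded Lipschitz $\xi=\xi(s)$ we have $Q(\e^\xi u,\e^{-\xi}u)\ge-\|\xi'\|_\infty^2\|u\|^2$. This gives the Davies--Gaffney inequality for $H$ in the variable $s$. Consequently $N(\varrho,t)=\|k(t,x,\cdot)\|_{L^2(|r-s|>\varrho)}$ satisfies
\[
N(\varrho,t)\le N(\varrho',t/2)+\e^{-(\varrho-\varrho')^2/2t}\,k(t,x,x)^{1/2},\qquad\varrho'<\varrho .
\]
By \eqref{gkp} and \eqref{apriori}, $k(t,x,x)\le\Lambda_x(t):=C\psi(x')^2(1+t^{-4})t^{-1/2}\gamma_t(s)^2$, and $\Lambda_x(t/2)\le C\Lambda_x(t)$. For $\varrho^2\ge t$ we iterate along $t_j=2^{-j}t$ and $\varrho_j=\varrho(1+2^{-j/4})/2$. The remainder $N(\varrho_j,t_j)$ tends to $0$ by comparison with the heat kernel of $\R^3$. We obtain $N(\varrho,t)^2\le C\Lambda_x(t)\e^{-c\varrho^2/t}$, which is trivial for $\varrho^2<t$. Splitting the integral $\int k(t/2,x,\cdot)k(t/2,\cdot,y)$ at the section $(s+r)/2$ gives \eqref{pregauss}.

\begin{proof}[Proof of Theorem \ref{asym}]
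\emph{Step 1: a flux identity.} Let $s\ge4$ and $r\le-4$. Put $u_\tau=k(\tau,x,\cdot)$ and $v_\tau=k(\tau,y,\cdot)$. Choose a smooth function $\zeta$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Differentiating $(\zeta u_\tau,v_{t-\tau})$ in $\tau$, we find
\begin{equation}\label{duhamel}
k(t,x,y)=\int_0^tB(u_\tau,v_{t-\tau})\dd\tau,\qquad B(u,v)=\int_\R\zeta'\big[(Du,v)_\omega-(u,Dv)_\omega\big].
\end{equation}
Note that $B(h_+,h_-)=w_0$. The first passage densities
\[
\pi_a(\tau)=\frac{a}{\sqrt{4\pi}\,\tau^{3/2}}\,\e^{-a^2/4\tau}
\]
satisfy $\pi_a*\pi_b=\pi_{a+b}$. Extend $u_\tau$ and $v_\tau$ by $0$ to $\tau\le0$. By \eqref{pregauss} and the parabolic part of (L1), there is $c_2\in(0,1]$ such that for all $\tau>0$,
\begin{equation}\label{dom}
\|u_\tau\|_{C^{1,1/2}(S^1_0)}\le C\psi(x')\,\pi_{c_2s}(\tau),\qquad\|v_\tau\|_{C^{1,1/2}(S^1_0)}\le C\psi(y')\,\pi_{c_2|r|}(\tau).
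\end{equation}
Hence $k(t,x,y)\le C\psi(x')\psi(y')\pi_{c_2(s-r)}(t)$. This gives the upper bound in \eqref{gauss} when $sr<0$ and $|s|,|r|\ge4$. In all other cases that bound follows from \eqref{pregauss}.

\smallskip
\emph{Step 2: the asymptotics.} For $|s-r|\le M\sqrt t$ the main term in \eqref{exact} is comparable to $\psi(x')\psi(y')t^{-1/2}\Xi(t,s,r)$. So \eqref{exact} follows from Proposition \ref{additive} if $sr\ge0$. It also follows if $sr<0$ and $\min\{|s|,|r|\}$ stays bounded, since then $sr/t\to0$. Passing to subsequences, we are left with the case $s\to+\infty$, $r\to-\infty$. We claim that
\begin{equation}\label{inner}
\big\|u_\tau/\psi(x')-\pi_s(\tau)h_+\big\|_{C^1(S_0^1)}\le o(1)\,\pi_{c_2s/2}(\tau)\qquad\text{uniformly in }\tau>0 .
\end{equation}
Fix $\eps>0$. For $\tau\ge\eps s^2$, Proposition \ref{additive} and \eqref{profile} show that the difference is $o(s\tau^{-3/2})$ in $L^\infty(S_0^1)$. By \eqref{dom} and interpolation the same holds in $C^1$. For $\tau\le\eps s^2$, each of the two terms is at most $C\e^{-c/\eps}\pi_{c_2s/2}(\tau)$ by \eqref{dom}. This proves \eqref{inner}. The analogous estimate holds for $v_\tau$, with $|r|$ and $h_-$. Inserting both into \eqref{duhamel} gives
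\[
k(t,x,y)=\psi(x')\psi(y')\big(w_0\,\pi_{s-r}(t)+o(1)\,\pi_{c_2(s-r)/2}(t)\big).
\]
By \eqref{profile} and \eqref{wronsk}, $\sum_\pm h_\pm(x)h_\pm(y)=(1+o(1))\,w_0(s-r)\psi(x')\psi(y')$. As $s-r\le M\sqrt t$, we obtain \eqref{exact}.

\smallskip
\emph{Step 3: the lower bound in \eqref{gauss}.} For $|s-r|\le6\sqrt t$ it follows from \eqref{exact} when $t$ is large, and from (L3) when $t$ is bounded. For $|s-r|\ge t$ it follows from (L3).

In the remaining case put $n=\lfloor(s-r)^2/t\rfloor$, $\tau=t/n\ge1$ and $s_i=s+i(r-s)/n$. Consecutive points are at a distance between $\sqrt\tau$ and $\sqrt{2\tau}$. Write $k(t)$ as a composition of $n$ kernels $k(\tau)$. Restrict the $i$-th intermediate variable to the sections which lie on the same side of $0$ as $s_i$ (either side if $s_i=0$) and whose distance from $0$ is in $[|s_i|+\sqrt\tau,|s_i|+2\sqrt\tau]$. Every step has length at most $6\sqrt\tau$, so the bound just proved applies to it.

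If $sr\ge0$, the product of the factors $\Xi$ is $\gamma_\tau(s)\gamma_\tau(r)\ge\Xi(t,s,r)$. If $sr<0$, exactly one step crosses $0$, and it has $\Xi\ge\tau^{-1/2}\ge\Xi(t,s,r)/2$. All other steps then have $\Xi=1$. In both cases
\[
k(t,x,y)\ge c^n\,\psi(x')\psi(y')\,\tau^{-1/2}\,\Xi(t,s,r),
\]
which completes the proof.
\end{proof}

\section{Davies' conjecture}\label{sec-davies}

Under \eqref{SR}, and in particular for every locally twisted tube, Theorem \ref{asym} gives
\[
\lim_{t\to\infty}\frac{k(t,x,y)}{k(t,x_0,y_0)}=\frac{h_+(x)h_+(y)+h_-(x)h_-(y)}{h_+(x_0)h_+(y_0)+h_-(x_0)h_-(y_0)} .
\]
The weight $\jp s$ in this sufficient condition cannot be lowered.

\begin{theorem}\label{counter}
Let $\eta:\R\to(0,1]$ be measurable and tend to $0$ at infinity. For every admissible $\omega$ there is a smooth $\theta$ such that $\theta(s)\to0$ and $s\dot\theta(s)\to0$ as $|s|\to\infty$,
\[
\int_\R\eta(s)\jp s\,(\dot\theta^2+W)\dd s<\infty,
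\]
and, for two suitable points $x,y$,
\[
\liminf_{t\to\infty}\frac{k(t,x,x)}{k(t,y,y)}\le\frac12,\qquad\limsup_{t\to\infty}\frac{k(t,x,x)}{k(t,y,y)}\ge2 .
\]
\end{theorem}

\begin{proof}
Fix $0\not\equiv\vartheta\in C_0^\infty(1,2)$. Choose $r_1$ large and $r_{n+1}\ge4r_n$, so that $\eta\le2^{-n}$ for $|s|\ge r_n-1$. For signs $\varsigma_n=\pm1$ put
\[
\theta(s)=\sum_{n\ge1}n^{-1/2}\,\vartheta(\varsigma_ns/r_n).
\]
The $n$-th term contributes an amount comparable to $1/n$ to each of $\int\jp s\,\dot\theta^2$ and $\int\jp sW$. The stated decay properties follow. Also $W\le C\jp s^{-2}$, so \eqref{IS} holds. We have
\[
\mathcal I_\pm(3r_N)\asymp\sum_{n\le N,\ \varsigma_n=\pm1}\frac1n .
\]
The harmonic series diverges. So we can take the signs constant on successive blocks, so long that $\mathcal I_\pm\to\infty$ while $\mathcal I_+/\mathcal I_-$ has upper limit $\infty$ and lower limit $0$. By \eqref{growth}, the quotient $g_+(\sqrt t)/g_-(-\sqrt t)$ also has upper limit $\infty$ and lower limit $0$.

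Let $x=(x',a)$ and $y=(x',-a)$. Along a sequence of times on which this quotient tends to $0$, \eqref{twoends} shows that eventually
\[
\frac{k(t,x,x)}{k(t,y,y)}\ge c\,\frac{g_+(a)^2}{g_+(-a)^2}.
\]
Along a sequence on which it tends to $\infty$, the same ratio is eventually at most $Cg_-(a)^2/g_-(-a)^2$. The constants do not depend on $a$. As $a\to\infty$ the first bound tends to $\infty$ and the second to $0$, so any large $a$ will do.
\end{proof}

\appendix

\section{The effective potential of a twist}\label{app}

\begin{proof}[Proof of Lemma \ref{effective}]
(i) Write $e_\pm=f\psi+\phi$, so that $c\le f\le1$ and $\|\phi\|_\omega\le1$. Let $I=(a-2,a+2)$, let $\bar\theta$ be the mean of $\theta$ over $I$, and put $v=\phi/f+(\theta-\bar\theta)\chi$. Then
\[
\pd_sv=(\pd_s\phi+\dot\theta f\chi)/f-f'\phi/f^2 .
\]
By \eqref{split}, $\|\pd_sv\|_\omega^2+\|\phi/f\|_{H^1(\omega)}^2\le CV_\pm$. The Poincar\'e inequality in $s$, applied to $v$, gives $\int_I|\theta-\bar\theta|^2\le C\int_IV_\pm$. Hence $\|v\|_{H^1(\Omega_I)}^2\le C\int_IV_\pm$.

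On $\pd\omega\times I$ we have $v=(\theta-\bar\theta)\chi$. Apply the two-dimensional trace theorem on the rectangles formed by $I$ and the short inner normal segments at $\pd\omega$, and integrate over $\pd\omega$. This yields
\[
\|\chi\|_{L^2(\pd\omega)}^2\iint_{I\times I}\frac{|\theta(s)-\theta(r)|^2}{|s-r|^2}\dd s\dd r\le C\|v\|_{H^1(\Omega_I)}^2 .
\]
The first factor is positive, and the double integral is at least $\int_{a-1}^{a+1}W$.

(ii) Fix $\beta\in C_0^\infty(-1,1)$ with $\int\beta=1$, and put $\theta_\delta(s)=\int\beta(r)\theta(s+\delta r)\dd r$ for $0<\delta\le1$. Integration by parts and the Cauchy--Schwarz inequality give $|\theta_\delta-\theta|^2\le CW$ and
\begin{equation}\label{moll}
|\pd_s\theta_\delta|^2+|\pd_\delta\theta_\delta|^2\le C\delta^{-3}\int_{|r|<\delta}|\theta(s+r)-\theta(s)|^2\dd r .
\end{equation}
Take $\delta=\delta(x')=\min\{1,\operatorname{dist}(x',\pd\omega)\}$. Since $\int_{\{\delta>|r|\}}\delta^{-3}\dd x'\le Cr^{-2}$, the integral of \eqref{moll} over $\omega$ is at most $CW(s)$.

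Let $\phi_1=(\theta_{\delta(x')}-\theta)\chi$. It vanishes on $\pd\Omega_0$, and $\pd_s\phi_1+\dot\theta\chi=\chi\,\pd_s\theta_\delta$. As $\chi\in H^1(\omega)\cap L^\infty(\omega)$, we conclude that
\[
\|\phi_1\|_{H^1(\omega)}^2+\|\pd_s\phi_1+\dot\theta\chi\|_\omega^2\le CW .
\]
Since $(\chi,\psi)_\omega=0$, the same bound holds for $\phi_0=\phi_1-(\phi_1,\psi)_\omega\psi$. Now apply \eqref{split} with $f=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{an} A. Ancona, Principe de Harnack \`a la fronti\`ere et th\'eor\`eme de Fatou pour un op\'erateur elliptique dans un domaine lipschitzien, \emph{Ann. Inst. Fourier} 28 (1978), 169--213.

\bibitem{cw} X. Chen, J. Wang, Sharp two-sided heat kernel estimates for Schr\"odinger operators with decaying potentials, arXiv:2401.09005.

\bibitem{cs} N. Chernyavskaya, L. Shuster, Estimates for the Green function of a general Sturm--Liouville operator and their applications, \emph{Proc. Amer. Math. Soc.} 127 (1999), 1413--1426.

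\bibitem{cl} E. A. Coddington, N. Levinson, \emph{Theory of Ordinary Differential Equations}, McGraw-Hill, 1955.

\bibitem{cdmps} P. Collet, M. Duarte, S. Mart\'{\i}nez, A. Prat-Waldron, J. San Mart\'{\i}n, Asymptotics for the heat kernel in multicone domains, \emph{J. Funct. Anal.} 270 (2016), 1269--1298.

\bibitem{ds} E. Dautenhahn, L. Saloff-Coste, Heat kernel estimates on manifolds with ends with mixed boundary condition, arXiv:2108.05790.

\bibitem{da97} E. B. Davies, Non-Gaussian aspects of heat kernel behaviour, \emph{J. London Math. Soc.} 55 (1997), 105--125.

\bibitem{dh} E. B. Davies, E. M. Harrell, Conformally flat Riemannian metrics, Schr\"odinger operators, and semiclassical approximation, \emph{J. Differential Equations} 66 (1987), 165--188.

\bibitem{dfp} B. Devyver, M. Fraas, Y. Pinchover, Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon, \emph{J. Funct. Anal.} 266 (2014), 4422--4489.

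\bibitem{ekk} T. Ekholm, H. Kova\v r\'{\i}k, D. Krej\v ci\v r\'{\i}k, A Hardy inequality in twisted waveguides, \emph{Arch. Ration. Mech. Anal.} 188 (2008), 245--264.

\bibitem{gi} C. Gianesello, Schr\"odinger operator in the limit of shrinking wave-guide cross section and singularity scaled twisting, arXiv:1110.6627.

\bibitem{gt} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{gr} A. Grigor'yan, Gaussian upper bounds for the heat kernel on arbitrary manifolds, \emph{J. Differential Geom.} 45 (1997), 33--52.

\bibitem{gs} A. Grigor'yan, L. Saloff-Coste, Heat kernel on manifolds with ends, \emph{Ann. Inst. Fourier} 59 (2009), 1917--1997.

\bibitem{gkp} G. Grillo, H. Kova\v r\'{\i}k, Y. Pinchover, Sharp two-sided heat kernel estimates of twisted tubes and applications, \emph{Arch. Ration. Mech. Anal.} 213 (2014), 215--243; arXiv:1105.0842.

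\bibitem{iko} K. Ishige, Y. Kabeya, E. M. Ouhabaz, The heat kernel of a Schr\"odinger operator with inverse square potential, \emph{Proc. London Math. Soc.} 115 (2017), 381--410.

\bibitem{ko} G. Kozma, A graph counterexample to Davies' conjecture, \emph{Rev. Mat. Iberoam.} 30 (2014), 1--12.

\bibitem{kz} D. Krej\v ci\v r\'{\i}k, E. Zuazua, The Hardy inequality and the heat equation in twisted tubes, \emph{J. Math. Pures Appl.} 94 (2010), 277--303.

\bibitem{li} B. Li, A two-ended warped product manifold does not satisfy the strong ratio limit property, arXiv:2611.39394.

\bibitem{lie} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{mu} M. Murata, Positive solutions and large time behaviors of Schr\"odinger semigroups, Simon's problem, \emph{J. Funct. Anal.} 56 (1984), 300--310.

\bibitem{zh} Q. S. Zhang, The boundary behavior of heat kernels of Dirichlet Laplacians, \emph{J. Differential Equations} 182 (2002), 416--430.

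\end{thebibliography}

\end{document}
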